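\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{maincor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\bG}{\mathbf G}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ext}{\mathsf E}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cc}{\mathfrak c}
\newcommand{\jD}{\langle D\rangle}
\DeclareMathOperator{\Op}{Op}
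\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Relatively non-degenerate estimates without time cut-offs]{Relatively non-degenerate estimates without time cut-offs\\ on subextremal Kerr--de~Sitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Klein--Gordon equation $\Box\psi-\mu^2\psi=0$ on a subextremal Kerr--de~Sitter black hole we construct a first order operator $\G$, differential in $t,r$ and pseudodifferential only on the spheres, such that the sum $E$ of the energies of $\psi$ and $\G\psi$ satisfies $E(\tau_2)+\int_{\tau_1}^{\tau_2}E\,d\tau\le CE(\tau_1)$. In contrast with the estimate of Mavrogiannis, there are no time cut-offs, there is no bulk term on the right, and $C$ stays bounded as $a\to0$. The estimate holds if and only if mode stability holds at the given parameters, so by a theorem of Hintz it is unconditional for $\mu^2\le\sqrt2\Lambda$. We find its optimal form for small $\mu$ and the exact decay rate of $E$. We also prove that nonlocality is unavoidable: if $a\neq0$, no non-trivial stationary energy built from differential operators, of any order, satisfies such an estimate.
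\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kerr--de~Sitter metric with rotation parameter $a$, mass $M>0$ and cosmological constant $\Lambda=3/l^2$ is
\begin{equation}\label{metric}
g=\rho^2\Big(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\Big)+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2-\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2,
\end{equation}
where
\[
\Delta=(r^2+a^2)\Big(1-\frac{r^2}{l^2}\Big)-2Mr,\quad \rho^2=r^2+a^2\cos^2\theta,\quad \Delta_\theta=1+\frac{a^2}{l^2}\cos^2\theta,\quad \Xi=1+\frac{a^2}{l^2}.
\]
Throughout the paper the parameters are subextremal. We consider complex solutions of
\begin{equation}\label{KG}
\Box_g\psi-\mu^2\psi=0,\qquad \mu\ge0,
\end{equation}
and measure them on spacelike slices $\Sigma_\tau=\{t^\star=\tau\}$ which cross the event and cosmological horizons. An energy $E$ is said to obey a \emph{relatively non-degenerate} estimate if
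\begin{equation}\label{RND}
E[\psi](\tau_2)+\int_{\tau_1}^{\tau_2}E[\psi](\tau)\,d\tau\le C\,E[\psi](\tau_1),\qquad \tau_1\le\tau_2 .
\end{equation}
This is equivalent to exponential decay of $E$ with no loss of derivatives. The usual energy does not satisfy \eqref{RND}, because there are trapped null geodesics \cite{Sb}. For the wave equation with $a=0$, Mavrogiannis \cite{M1} proved \eqref{RND} after adding an energy of $\G\psi$, where $\G$ is the analogue of a vector field found by Holzegel and Kauffman \cite{HK1} on Schwarzschild.

We prove \eqref{RND} for rotating black holes, with an operator $\G$ that acts locally in $t^\star$ and $r$. We also prove that no energy which is local in all variables satisfies it.

\subsection{Previous works}

The closest result is the main theorem of Mavrogiannis \cite{M3}. It uses an operator $\widehat\G$ defined by the Fourier transform in $(t,\varphi)$, which is localized by cut-offs $\chi_\pm(t^\star)$ supported in overlapping intervals of length $T^2$. Schematically, it reads
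\begin{equation}\label{old}
\int_{\Sigma_{\tau_2}}\!\mathbb T(n,n)[\psi]+\int_{\tau_1+T}^{\tau_2}\!\int_{\Sigma_\tau}\mathcal E(\chi_+\widehat\G\chi_+\psi,\psi)
\lesssim\int_{\Sigma_{\tau_1}}\!\mathbb T(n,n)[\psi]+\frac1{T^2}\int_{\tau_1}^{\tau_1+T}\!\!\int_{\Sigma_\tau}\mathcal E(\chi_-\widehat\G\chi_-\psi,\psi).
\end{equation}
Here $\mathbb T$ is the energy momentum tensor, $n$ is the unit normal, and $\mathcal E$ is a sum of energy densities of its two arguments. The commuted quantity enters \eqref{old} only through spacetime integrals, with different cut-offs on the two sides. The constant blows up as $a\to0$ and as $\mu\to0$, and \cite{M3} raises the possibility of a uniform version. The proof rests on the Morawetz estimate of \cite{M2}, and assumes mode stability on the real axis along a path of parameters leading to $a=0$. A commutator that is nonlocal in time was used earlier on Kerr in \cite{HK2}. Estimates of the same kind for Vlasov fields are in \cite{BV}.

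Hintz \cite{Hi} has since proved mode stability in the whole subextremal range for $0\le\mu^2\le\sqrt2\Lambda$. Together with the expansions of Vasy \cite{Va} and Petersen--Vasy \cite{PV}, this gives exponential decay of sufficiently regular solutions. Those expansions are in Sobolev spaces and lose derivatives, so they do not give \eqref{RND}. They rely on the theory of normally hyperbolic trapping, for which see \cite{WZ,NZ,HV,Dy15,Dy16}.

On Kerr, vector field multipliers cannot capture trapping \cite{Al}, and it is remarked in \cite{HK2} that no vector field commutes as well as the Schwarzschild one. For degenerate Morawetz estimates, the first obstruction can be overcome by differential operators of higher order \cite{AB}; see \cite{HeK} for recent physical space methods in the full subextremal range. Theorem~\ref{T3} shows that higher order operators do not help for \eqref{RND}.

\subsection{The operator \texorpdfstring{$\G$}{G}}

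Write a covector as $-\omega\,dt^\star+\xi\,dr+\eta$, with $\eta\in T^*\Sph$. For given $r$ and $\eta\ne0$ there are two null covectors, one in each half of the light cone, whose geodesics approach the trapped set as $t^\star\to-\infty$. Such rays form the rim of the black hole's shadow. The two covectors determine a line $\xi=\mathsf a\omega+\mathsf b$ in the $(\omega,\xi)$-plane. We take
\[
\G=\partial_r+A\,\partial_{t^\star}-iB,
\]
where $A,B$ are operators on $\Sph$, of orders $0$ and $1$, with principal symbols $\mathsf a,\mathsf b$. This operator is smooth across the horizons and smooth in the parameters. For $a=0$, the operator $\sqrt\Delta\,\G$ is the vector field of \cite{M1}.

\subsection{The rough versions of the theorems}

Put
\[
E[\psi](\tau)=\int_{\Sigma_\tau}\mathbb T(n,n)[\G\psi]+\mathbb T(n,n)[\psi].
\]
The detailed statements, which include energies of all higher orders, are in Section~\ref{s:main}.

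\begin{mainthm}{1}[rough version]
The energy $E$ satisfies \eqref{RND} if and only if \eqref{KG} has no non-decaying modes other than constants. In particular, \eqref{RND} holds on every subextremal Kerr--de~Sitter black hole when $0\le\mu^2\le\sqrt2\Lambda$. The constant is locally uniform in $(a,M,l)$, also at $a=0$. It becomes uniform at $\mu=0$ when the term $\mu^2|\psi|^2$ in the bulk is replaced by $\mu^4|\psi|^2$, and this power is optimal.
\end{mainthm}

\begin{mainthm}{2}[rough version]
Let $\nu$ be the minimal expansion rate at the trapped set, and $\kappa$ the smaller of the two surface gravities. For every $\mu\ge0$ and every $\alpha<\min\{\nu/2,3\kappa/2\}$, we have $E(\tau)\le Ce^{-2\alpha\tau}E(0)$ once finitely many modes are projected out. This fails for every $\alpha>\min\{\nu/2,3\kappa/2\}$.
\end{mainthm}

\begin{mainthm}{3}[rough version]
Let $a\neq0$. If an energy $\sum_j\int_{\Sigma_\tau}|L_j\psi|^2$, formed with finitely many stationary differential operators $L_j$ on the exterior, satisfies \eqref{RND}, then it vanishes on all solutions.
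\end{mainthm}

\begin{remark}
The commuted energies of \cite{M1,M3} degenerate at the horizons, whereas ours is non-degenerate there on both sides of \eqref{RND}. Thus Theorem~\ref{T1} replaces \eqref{old} and does not contain it as a special case. We do not treat the inhomogeneous estimate of \cite[Theorem 2]{M3}.
\end{remark}

\subsection{The method}

We use neither a Fourier transform in time nor a Morawetz estimate. The main step is to show, by Egorov's theorem over a fixed long time, that the evolution contracts $E$ up to a compact error. The energy of $\G\psi$ contracts because the symbol of $\G$ decreases along null geodesics, both at the trapped set and at the horizons. The energy of $\psi$ contracts because a bound on $\G\psi$ prevents $\psi$ from concentrating near the trapped radius.

This mechanism is a time dependent form of Dyatlov's proof of the spectral gap $\nu/2$ in \cite{Dy16}. It is also related to the Hardy inequalities of \cite{HK1,HK2,M3}. The passage from a contraction up to compact errors to uniformity in the parameters follows the scheme used for transfer operators in \cite{KL}. The work here lies in the construction of $\G$, in the associated space of Cauchy data, and in an estimate which is global on the slice.

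The reason for Theorem~\ref{T3} is algebraic. The symbol of an energy satisfying \eqref{RND} must vanish to higher order on the rays leaving the trapped set than on the rays approaching it. When $a\ne0$, these two families are analytic continuations of one another, so no polynomial symbol can tell them apart.

\section{Preliminaries}

\subsection{The manifold}

Subextremality means that $\Delta$ has four simple real roots $\bar r_-<0\le r_-<r_+<\bar r_+$. Thus $\Delta>0$ on $(r_+,\bar r_+)$ and $\Delta<0$ on $(r_-,r_+)\cup(\bar r_+,\infty)$. Note that $\Delta<r^2+a^2$ for $r>0$. Let $f$ be smooth on $(r_-,\infty)$, with $f(r_+)=-1$ and $f(\bar r_+)=1$, and define
\[
dt^\star=dt-\frac{(r^2+a^2)f}{\Delta}\,dr,\qquad d\varphi^\star=d\varphi-\frac{a\Xi f}{\Delta}\,dr .
\]
We use these coordinates from now on and write $\partial_t$ for $\partial_{t^\star}$. On the covector $-\omega\,dt^\star+\xi\,dr+\eta$, where $\eta=\eta_\theta\,d\theta+m\,d\varphi^\star$, the form $\rho^2g^{-1}$ takes the value
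\begin{equation}\label{p}
p=\Delta\xi^2+2fP\xi-\frac{1-f^2}{\Delta}P^2+K,
\end{equation}
with
\[
P=(r^2+a^2)\omega-a\Xi m,\qquad K=\Delta_\theta\eta_\theta^2+\frac{(\Xi m-a\omega\sin^2\theta)^2}{\Delta_\theta\sin^2\theta}=|\eta-\omega\varpi|^2 .
\]
Here $\varpi=\Xi^{-1}a\sin^2\theta\,d\varphi^\star$, the norm is that of the smooth metric $\Delta_\theta^{-1}d\theta^2+\Xi^{-2}\Delta_\theta\sin^2\theta\,(d\varphi^\star)^2$ on $\Sph$, and $|\varpi|\le|a|$. In particular $g$ is smooth on $\{r>r_-\}$.

We fix any $f$, smooth in the parameters, for which $dt^\star$ is timelike. An example is $f=f_0\sqrt{1-\Delta/(r^2+a^2)}$, where $|f_0|\le1$, $f_0=-1$ near $(r_-,r_+]$ and $f_0=1$ near $[\bar r_+,\infty)$. We also fix $0\le\delta<r_+-r_-$ and set
\[
X=[r_+-\delta,\bar r_++\delta]\times\Sph,\qquad X^\circ=(r_+,\bar r_+)\times\Sph,\qquad\Sigma_\tau=\{\tau\}\times X.
\]
We call $X^\circ$ the exterior. For Cauchy data $u=(\psi,\partial_t\psi)$ we write $\|u\|_s=\|u\|_{H^s\times H^{s-1}}$. When the parameters vary, the manifolds $X$ are identified by affine maps in $r$.

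\subsection{Mode stability}

A \emph{mode} with frequency $\omega\in\mathbb C$ is a solution $e^{-i\omega t^\star}\phi$ of \eqref{KG} with $0\ne\phi\in C^\infty(X)$. We consider the condition
\begin{equation}\tag{S}\label{S}
\text{every mode with }\Im\omega\ge0\text{ is a constant function.}
\end{equation}
For $\mu>0$ it says that there are no such modes. It concerns only the given parameters.

\begin{theorem}[Hintz {\cite[Theorems 1.1 and 1.2]{Hi}}]\label{hintz}
If $(a,M,l)$ is subextremal, $0\le\mu^2\le\sqrt2\Lambda$ and $\delta>0$, then \eqref{S} holds.
\end{theorem}

The time function in \cite{Hi} differs from ours by a constant factor and a smooth function of $r$, which does not affect the statement. The case $\delta=0$ is deduced in Section~\ref{s:fixed}.

\subsection{A conservation law}

Let $d\sigma$ be the round area form and $c_0=4\pi(r_+^2+\bar r_+^2+2a^2)$. Put
\[
\cc(u)=\frac1{c_0}\bigg(\sum_{r\in\{r_+,\bar r_+\}}(r^2+a^2)\int_{\Sph}\psi\,d\sigma-\int_{X^\circ}\rho^2g^{-1}(dt^\star,d\psi)\,dr\,d\sigma\bigg).
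\]
The spacetime volume form is a constant multiple of $\rho^2dt^\star dr\,d\sigma$. On the horizons, $\rho^2g^{-1}(dr,d\psi)=-f\,((r^2+a^2)\partial_t+a\Xi\partial_{\varphi^\star})\psi$. Integrating $\rho^2$ times \eqref{KG} over $X^\circ$ therefore gives
\begin{equation}\label{charge}
\frac{d}{d\tau}\cc(u(\tau))=-\frac{\mu^2}{c_0}\int_{X^\circ}\rho^2\psi\,dr\,d\sigma .
\end{equation}
The functional $\cc$ is bounded on $H^1\times L^2$, and $\cc(1,0)=1$. With $\partial=(\partial_t,\partial_r,\slashed\nabla)$, the Poincar\'e inequality thus yields
\begin{equation}\label{poincare}
\|\psi-\cc(u)\|_{L^2(X)}\le C\|\partial\psi\|_{L^2(X)} .
\end{equation}

\section{The null geodesic flow}\label{s:flow}

The structure of trapping in the subextremal range is known from \cite{PV}. We need a global description of the unstable manifold, which we derive directly.

\subsection{The radial motion}

For $\zeta=(x;\xi,\eta)\in T^*X\setminus0$, let $h_-(\zeta)<h_+(\zeta)$ be the roots of $p$ in $\omega$. They satisfy $h_-(\zeta)=-h_+(-\zeta)$. We identify the future cone $\{\omega=h_+\}$ with $T^*X\setminus0$. Our convention is $\{\xi,r\}=1$. The flow $\Phi_t$ of $\mathsf H=\{h_+,\cdot\}$ is the null geodesic flow parametrized by $t^\star$.

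A dot denotes differentiation along the Hamilton flow of $p/2$. Thus $\dot t^\star=-\frac12\partial_\omega p$, which is positive on the future cone. The quantities $\omega,m,K$ are conserved. On null geodesics, $y=\dot r=\Delta\xi+fP$ satisfies
\begin{equation}\label{radial}
y^2=R(r),\qquad \dot y=\tfrac12R'(r),\qquad R=P^2-K\Delta .
\end{equation}
We shall also use that
\begin{equation}\label{K0}
K=0\quad\Longrightarrow\quad \eta=\omega\varpi,\quad P=\rho^2\omega .
\end{equation}
By \eqref{radial} and \eqref{K0}, $P$ does not vanish on nonzero null covectors over $X^\circ$. It is positive on $-dt^\star$, so the future cone there is $\{p=0,\ P>0\}$. On the horizons $\dot r=fP$, and beyond them $dr$ is timelike. Hence $r$ decreases strictly along future directed causal curves in $\{r<r_+\}$, and increases strictly in $\{r>\bar r_+\}$. No such curve enters $X$ or $X^\circ$ from outside.

\begin{lemma}\label{roots}
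If $K>0$, then $R$ has zero or two roots in $(r_-,\infty)$, counted with multiplicity. They lie in $[r_+,\bar r_+]$, and $R\le0$ between them, while $R>0$ on the rest of $(r_-,\infty)$.
\end{lemma}

\begin{proof}
The quartic $R$ has leading coefficient $\omega^2+K/l^2>0$ and no cubic term. It is positive on $(r_-,r_+)\cup(\bar r_+,\infty)$, so it has an even number of roots in $(r_-,\infty)$. There cannot be four, since the four roots sum to zero.
\end{proof}

\subsection{The unstable manifold}

Consider
\[
J(\omega,\eta)=\min_{r\in[r_+,\bar r_+]}\big(P-\sqrt{K\Delta}\big).
\]
It depends only on $\omega,m,K$, so it is conserved. Since $|\varpi|\sqrt\Delta<r^2+a^2$, its difference quotients in $\omega$ lie between two positive constants. Let $\omega_+(\eta)$ be its unique zero.

\begin{proposition}\label{unstable}
Let $\eta\neq0$.
\begin{enumerate}
\item We have $\omega=\omega_+(\eta)$ if and only if $K>0$ and $R$ has a double root $r_0\in(r_+,\bar r_+)$ with $P(r_0)>0$. In that case $P>0$ on $[r_+,\bar r_+]$, and $R=(r-r_0)^2k^2$ with $k>0$ on $(r_-,\infty)$.
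\item The functions $\omega_+(\eta)$, $r_0(\eta)$ and
\[
\xi_+(r,\eta)=\frac{(r-r_0)k-fP}{\Delta}\bigg|_{\omega=\omega_+(\eta)},\qquad r>r_-,
\]
are smooth and homogeneous of degrees $1,0,1$. Moreover, $r_0$ and $\xi_+$ are smooth functions of $(\omega_+,m)$ and $(r,\omega_+,m)$ respectively.
\item The set $\Gamma^u=\{\eta\ne0,\ \xi=\xi_+(r,\eta)\}$ is a closed conic hypersurface in $T^*X\setminus0$. On it $h_+=\omega_+$, and $\mathsf H$ is tangent to it.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $J=0$. If $K$ vanished, \eqref{K0} would give $\omega=0$ and $\eta=0$. So $K>0$. The function $F=P-\sqrt{K\Delta}$ then has slope $-\infty$ at $r_+$ and $+\infty$ at $\bar r_+$, and attains its minimum at an interior point $r_0$. There $P>0$, and $R=F\,(P+\sqrt{K\Delta})$ has a double root. Conversely, given such a double root, Lemma~\ref{roots} shows that it is exactly double and that $R>0$ elsewhere. Hence $P$ has no zero in $[r_+,\bar r_+]$, so $F\ge0$ and $J=0$. This proves (1).

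The equations $F=\partial_rF=0$ for $(\omega,r_0)$ have Jacobian $\partial_\omega F\,\partial_r^2F\ne0$, so $\omega_+$ and $r_0$ are smooth. Also, $r_0$ is the unique minimum point of $P^2/\Delta$ on $(r_+,\bar r_+)$, it is non-degenerate, and the minimum value is $K$. Thus $r_0$, $K$ and $k$ are smoothly determined by $(\omega_+,m)$. At the horizons $R=P^2$, so $(r-r_0)k=fP$ there, and $\xi_+$ is smooth. This proves (2).

The set $\Gamma^u$ is closed because $|\xi_+|\le C|\eta|$. The covector $(\omega_+,\xi_+,\eta)$ is null. It lies in the future cone over $X^\circ$, hence everywhere by continuity. Where $\Delta\neq0$, the set $\Gamma^u$ is given by $J=0$ and $y=y_0(r)$, with $y_0=(r-r_0)k$. The first condition is conserved. When it holds, \eqref{radial} gives $(y-y_0)^{\textstyle\cdot}=-y_0'\,(y-y_0)$. So $\mathsf H$ is tangent to $\Gamma^u$ where $\Delta\ne0$, and therefore everywhere.
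\end{proof}

Put $\rr=r-r_0(\eta)$. The trapped set is $\Gamma=\Gamma^u\cap\{\rr=0\}$. On $\Gamma^u$ we have
\begin{equation}\label{w}
\mathsf H\rr=w\,\rr,\qquad w=k/\dot t^\star>0,
\end{equation}
and $w$ is homogeneous of degree $0$.

Choose $C_0$ with $2|\xi_+|<C_0|\eta|$. Let $\vartheta(\xi,\eta)\in[0,1]$ be smooth and homogeneous of degree $0$, equal to $1$ for $|\xi|\le C_0|\eta|$ and to $0$ near $\eta=0$. Then
\[
q=\xi-\vartheta\xi_+
\]
is a smooth defining function of $\Gamma^u$, homogeneous of degree $1$. By axisymmetry, the functions $r,\omega_+,m$ Poisson commute. Proposition~\ref{unstable}(2) therefore gives
\begin{equation}\label{bracket}
\{q,\rr\}=\{q,r\}=1\quad\text{near }\Gamma^u .
\end{equation}
For the other half of the cone we put
\[
\omega_-(\eta)=-\omega_+(-\eta),\qquad \xi_-(r,\eta)=-\xi_+(r,-\eta),\qquad q_+=q,\qquad q_-(\zeta)=-q(-\zeta).
\]
Adding the inequalities $P>0$ for $\eta$ and for $-\eta$ shows that $\omega_-<\omega_+$.

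\subsection{The rates}

\begin{definition}\label{rates}
Let $\nu>0$ be the minimum of $\int w\,d\mathfrak m$ over the invariant probability measures $\mathfrak m$ on the compact set $\Gamma/\mathbb R_+$. For integers $s\ge1$ put
\[
\kappa=\min_{r\in\{r_+,\bar r_+\}}\frac{|\Delta'(r)|}{2(r^2+a^2)},\qquad \alpha_s=\min\Big\{\frac\nu2,\ \Big(s+\frac12\Big)\kappa\Big\}.
\]
\end{definition}

For $a=0$ one finds $\nu=\sqrt{1-9\Lambda M^2}/(3\sqrt3M)$. Since $\nu\ge\min_\Gamma w$, the number $\alpha_s$ has a positive lower bound on compact sets of parameters.

Write $\sigma=s-\frac12$. As $\mathsf H$ is tangent to $\Gamma^u$, there is a smooth function $b$, homogeneous of degree $0$, with
\begin{equation}\label{b}
\mathsf H(|\zeta|^\sigma q)=b\,|\zeta|^\sigma q .
\end{equation}
Here $|\zeta|$ is the norm in the induced metric of the slice.

\begin{proposition}\label{dyn}
Let $0<\alpha<\alpha_s$. There is $C$ such that every orbit segment $\Phi_t\zeta$, $0\le t\le T$, lying over $X$ satisfies
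\begin{equation}\label{dyn1}
\exp\int_0^Tb(\Phi_t\zeta)\,dt\le Ce^{-\alpha T}.
\end{equation}
If $\zeta\in\Gamma^u$, then also
\begin{equation}\label{dyn2}
C^{-1}|\zeta|\le|\Phi_T\zeta|\le C|\zeta|,\qquad|\rr(\zeta)|\le Ce^{-2\alpha T}.
\end{equation}
The constant is uniform on compact sets of parameters on which $\alpha<\alpha_s$.
\end{proposition}

\begin{proof}
We use an averaging principle. Let $Z$ be a compact subset of the cosphere bundle, and let $F\in C(Z)$ have negative mean for every invariant probability measure supported in $Z$. Then the integrals of $F$ over orbit segments in $Z$ are bounded above. Otherwise there are segments whose integrals, and hence lengths, tend to infinity. A limit of their normalized time measures is invariant and gives $F$ a nonnegative mean. The same argument applies when the parameters vary in a compact set.

We next find the invariant measures over $X$. Along each geodesic, $r$ is either constant or eventually strictly monotone. For $K=0$ this follows from $y^2=\rho^4\omega^2$. For $K>0$, suppose that $y$ vanishes at two times. The extreme values of $r$ between these times are roots of $R$, so $y^2=R\le0$ in between, by Lemma~\ref{roots}. Then $r$ is constant for all time, by \eqref{radial}.

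It follows that $r$ is constant on recurrent orbits. If $K>0$, its value is a double root of $R$. This cannot be at a horizon, where $R=0$ implies $R'=-K\Delta'\neq0$. So the orbit lies in $\Gamma$. If $K=0$, then $\omega=0$, $\eta=0$ and $\Delta=0$, so the orbit lies in the conormal bundle of a horizon. By Poincar\'e recurrence, every invariant measure is carried by these three disjoint invariant sets.

On a conormal bundle we have $q=\xi$, and \eqref{p} gives $\dot\xi=-\frac12\Delta'\xi^2$ and $\dot t^\star=-f(r^2+a^2)\xi$. Hence
\begin{equation}\label{redshift}
\mathsf H\log|\xi|=-\frac{|\Delta'|}{2(r^2+a^2)},
\end{equation}
and the mean of $b$ is at most $-(s+\frac12)\kappa$.

On $\Gamma^u$ we have $|\zeta|\simeq\sqrt K$ by compactness, which proves the first part of \eqref{dyn2}. Near $\Gamma^u$, extend $w$ smoothly and write $\mathsf Hq=b_1q$ and $\mathsf H\rr=w\rr+b_2q$. By \eqref{bracket} and the Jacobi identity,
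\[
0=\mathsf H\{q,\rr\}=\{b_1q,\rr\}+\{q,w\rr+b_2q\}=b_1+w\quad\text{on }\Gamma .
\]
So the mean of $b$ on $\Gamma$ is at most $-\nu$. The averaging principle for $F=b+\alpha$ now gives \eqref{dyn1}. For $F=2\alpha-w$ on $\Gamma^u$ it gives $\int_0^Tw\,dt\ge2\alpha T-C$. Since $\rr$ is bounded, \eqref{w} yields the second part of \eqref{dyn2}.
\end{proof}

\section{The operator \texorpdfstring{$\G$}{G}}\label{s:G}

\subsection{The definition of \texorpdfstring{$\G$}{G}}

We write $\Psi^j_{\tan}$ for the classical pseudodifferential operators of order $j$ on $\Sph$ which depend smoothly on $r$. They map $H^{i+j}(X)$ to $H^i(X)$ for integers $i,j\ge0$. Fix a quantization $\Op$ on $\Sph$ which sends symbols independent of $\eta$ to multiplication operators. Homogeneous symbols are understood to be cut off near $\eta=0$. Put
\[
\mathsf a=\frac{\xi_+-\xi_-}{\omega_+-\omega_-},\qquad \mathsf b=\frac{\omega_+\xi_--\omega_-\xi_+}{\omega_+-\omega_-},\qquad\text{so that}\quad\xi_\pm=\mathsf a\,\omega_\pm+\mathsf b .
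\]
When $am=0$ we have $P=(r^2+a^2)\omega$. The proof of Proposition~\ref{unstable} then shows that $\xi_\pm=\mathsf a_0(r)\omega_\pm$ for a smooth function $\mathsf a_0$. In that case $\mathsf a=\mathsf a_0$ and $\mathsf b=0$.

\begin{definition}\label{defG}
Let $\chi_*:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With $L$ as in Lemma~\ref{invert}, set
\[
\mathsf a_L=\mathsf a_0+\chi_*(|\eta|/L)(\mathsf a-\mathsf a_0),\qquad A=\Op(\mathsf a_L),\qquad B\phi=\Op(\mathsf b)\Big(\phi-\frac1{4\pi}\int_{\Sph}\phi\,d\sigma\Big),
\]
\[
\G=\partial_r+A\partial_t-iB .
\]
\end{definition}

The operator $\G$ annihilates constants and does not depend on $\mu$. For $a=0$ it is the vector field $\partial_r+\mathsf a_0\partial_t$. Let $\pi_0=\rho^2g^{-1}(dt^\star,dt^\star)<0$ and $\pi_1=f(r^2+a^2)$.

\begin{lemma}\label{invert}
For large $L$, the operator $\Pi=\pi_0+2\pi_1A+\Delta A^2$ has an inverse in $\Psi^0_{\tan}$. A single $L$ works on any compact set of parameters.
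\end{lemma}

\begin{proof}
The covectors $(\omega_+,\xi_+,\eta)$ and $-(\omega_-,\xi_-,\eta)$ lie in the future cone and are not proportional. Their sum is a positive multiple of $-dt^\star+\mathsf a\,dr$, which therefore lies in the open convex cone $\{\omega>h_+\}$. Taking $m=0$, the same holds for $\mathsf a_0$, and by convexity for $\mathsf a_L$. Hence
\[
\pi_L:=\pi_0+2\pi_1\mathsf a_L+\Delta\mathsf a_L^2=p(-dt^\star+\mathsf a_L\,dr)\le-c<0
\]
uniformly in $L$. The symbols $\mathsf a_L$ and $1/\pi_L$ are bounded in $S^0$. They differ from symbols independent of $\eta$ by $O(L^{-1/2})$ in $S^{1/2}$. By the composition formula, $\Op(1/\pi_L)$ is a left and a right inverse of $\Pi$ up to errors of norm $O(L^{-1/2})$ on $L^2(\Sph)$. So $\Pi$ is elliptic and invertible, and its inverse is pseudodifferential.
\end{proof}

\subsection{The energies and the space of data}

For integers $s\ge1$ define
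\[
E^0_s[\psi](\tau)=\|\partial\G\psi\|^2_{H^{s-1}(\Sigma_\tau)}+\|\partial\psi\|^2_{H^{s-1}(\Sigma_\tau)},\qquad E_s[\psi](\tau)=E^0_s[\psi](\tau)+\mu^2\|\psi\|^2_{L^2(\Sigma_\tau)} .
\]
Since $\|\G\psi\|_{L^2}\le C\|\partial\psi\|_{L^2}$, the energy $E_1$ is comparable to the energy $E$ of the introduction.

To express these energies through Cauchy data, put
\[
\Q=\partial_t^2+i\Op(\omega_++\omega_-)\partial_t-\Op(\omega_+\omega_-),\qquad \G'=\partial_t\G-A\Q .
\]
The symbol of $\Q$ is $-(\omega-\omega_+)(\omega-\omega_-)$, and $\G'$ does not contain $\partial_t^2$. So for $u=(\psi,\partial_t\psi)$ we may write
\[
\bG u:=(\G\psi,\G'\psi)=\partial_ru-i\mathbf Au,\qquad \mathbf A\in\begin{pmatrix}\Psi^1_{\tan}&\Psi^0_{\tan}\\ \Psi^2_{\tan}&\Psi^1_{\tan}\end{pmatrix}.
\]
At $\omega=\omega_\pm$, the symbols of $\G$ and $\G'$ are $i(\xi-\xi_\pm)$ and $\omega_\pm(\xi-\xi_\pm)$. Thus the principal symbol $\mathbf a$ of $\mathbf A$ satisfies
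\begin{equation}\label{eigen}
\mathbf a\,(1,-i\omega_\pm)^T=\xi_\pm\,(1,-i\omega_\pm)^T .
\end{equation}
Let $\X^s$ be the Hilbert space of data on $X$ for which
\[
\|u\|_{\X^s}^2=\|u\|_s^2+\|\bG u\|_s^2<\infty .
\]

\begin{lemma}\label{equiv}
For any smooth function $\psi$ near $\Sigma_\tau$, with data $u$ on $\Sigma_\tau$,
\[
E^0_s[\psi]+\|\psi\|^2_{L^2}+\|\Box_g\psi\|^2_{H^{s-1}}\simeq\|u\|^2_{\X^s}+\|\Box_g\psi\|^2_{H^{s-1}} .
\]
\end{lemma}

\begin{proof}
By \eqref{p}, the operator $\rho^2\Box_g$ equals $\pi_0\partial_t^2-2\pi_1\partial_t\partial_r+\Delta\partial_r^2$ modulo $\Psi^1_{\tan}\partial_t+\Psi^1_{\tan}\partial_r+\Psi^2_{\tan}$. Substituting $\partial_r=\G-A\partial_t+iB$ repeatedly, we obtain
\begin{align*}
\rho^2\Box_g&=\Delta\partial_r\G-(2\pi_1+\Delta A)\partial_t\G+Z_1\G+\Pi\Q+R_1\partial_t+R_2\\
&=\Delta\partial_r\G-(2\pi_1+\Delta A)\G'+Z_1\G+\pi_0\Q+R_1\partial_t+R_2,
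\end{align*}
with $Z_1\in\Psi^1_{\tan}$ and $R_j\in\Psi^j_{\tan}$. The principal symbols of $\Box_g$, $\G$ and $\Q$ vanish at both points $(\omega_\pm,\xi_\pm)$. So that of $R_1\partial_t+R_2$, which is affine in $\omega$, vanishes at two distinct values of $\omega$. Hence $R_j\in\Psi^{j-1}_{\tan}$. Inverting $\Pi$ in the first line, or $\pi_0$ in the second, gives
\[
\|\Q\psi\|_{H^{s-1}}\lesssim\|\Box_g\psi\|_{H^{s-1}}+\|u\|_s+\|\G\psi\|_{H^s}+\min\big\{\|\partial_t\G\psi\|_{H^{s-1}},\|\G'\psi\|_{H^{s-1}}\big\}.
\]
Since $\partial_t\G-\G'=A\Q$, the lemma follows.
\end{proof}

Let $X\Subset X_1\Subset X_2$ be defined like $X$, with slightly larger values of $\delta$. All the constructions above apply on $X_2$.

\begin{lemma}\label{extension}
Smooth data are dense in $\X^s$. There is a bounded extension operator $\Ext:\X^s(X)\to\X^s(X_2)$ which preserves smoothness and whose values are supported in $X_1$.
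\end{lemma}

\begin{proof}
Let $\mathbb H^j=H^j(\Sph)\times H^{j-1}(\Sph)$. By \eqref{eigen}, $\mathbf a$ has real eigenvalues and a smooth basis of eigenvectors. So $\bG u=F$ is a symmetrizable hyperbolic system on $\mathbb H^j$, with $r$ as the time variable. We claim that
\[
u\mapsto(u|_{r=r_+},\bG u),\qquad \X^s\to\mathbb H^s\times(H^s\times H^{s-1})(X),
\]
is an isomorphism. If $u\in\X^s$, then $u$ and $\bG u$ belong to $L^2_r\mathbb H^s$. The energy inequality, averaged over the initial radius, bounds $u$ in $C_r\mathbb H^s$. Conversely, the solution with given trace and given $F$ lies in $C_r\mathbb H^s$. Differentiating the equation gives $\partial_r^ju\in L^2_r\mathbb H^{s-j}$ for $j\le s$, so $u\in\X^s$.

Density follows by approximating the trace and $F$ by smooth functions. To define $\Ext u$, extend $F$ by a fixed operator bounded on all the Sobolev spaces of nonnegative order, solve the system on $X_2$, and multiply by a cut-off in $r$.
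\end{proof}

\section{The main theorems}\label{s:main}

No future directed causal curve enters $X$. Smooth data $u$ on $\Sigma_0$ therefore determine a unique smooth solution of \eqref{KG} for $t^\star\ge0$. We denote its data on $\Sigma_t$ by $U(t)u$.

\begin{mainthm}{1}[detailed version]\label{T1}
Let $s\ge1$ be an integer. Let $\mathcal K$ be a compact set of parameters $(a,M,l,\mu)$, with $(a,M,l)$ subextremal and $\mu\ge0$, on which $\delta<r_+-r_-$ and \eqref{S} hold. There is $C$ such that, for all parameters in $\mathcal K$ and all $\tau_1\le\tau_2$, every smooth solution of \eqref{KG} on $[\tau_1,\tau_2]\times X$ satisfies
\begin{equation}\label{main}
E_s[\psi](\tau_2)+\int_{\tau_1}^{\tau_2}\Big(E^0_s[\psi](\tau)+\mu^4\|\psi\|^2_{L^2(\Sigma_\tau)}\Big)d\tau\le C\,E_s[\psi](\tau_1).
\end{equation}
Moreover:
\begin{enumerate}
\item Condition \eqref{S} holds whenever $0\le\mu^2\le\sqrt2\Lambda$.
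\item If \eqref{main} holds for some parameters, then so does \eqref{S}.
\item For fixed $(a,M,l)$ and small $\mu>0$, the solution with data $(1,0)$ satisfies
\[
\mu^4\int_0^\infty\|\psi\|^2_{L^2(\Sigma_\tau)}\,d\tau\ge c\,E_s[\psi](0),
\]
with $c>0$ independent of $\mu$.
\end{enumerate}
\end{mainthm}

The set $\mathcal K$ may contain points with $a=0$ or $\mu=0$. Estimate \eqref{main} gives \eqref{RND} for $E_s$, with constant $C$ if $\mu=0$ and $C(1+\mu^{-2})$ if $\mu>0$. By (3), the factor $\mu^{-2}$ is sharp.

\begin{mainthm}{2}[detailed version]\label{T2}
Let $(a,M,l)$ be subextremal, $\mu\ge0$ and $s\ge1$. Then $U(t)$ extends to a strongly continuous semigroup on $\X^s$, and its essential spectral radius is exactly $e^{-\alpha_st}$.

For $0<\alpha<\alpha_s$, the spectrum of the generator in $\{\Re\ge-\alpha\}$ consists of finitely many eigenvalues. These are the numbers $-i\omega$, where $\omega$ is a mode frequency with $\Im\omega\ge-\alpha$. The corresponding spectral projection $\mathcal P_\alpha$ has finite rank, its range consists of smooth data, and
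\[
\|U(t)(1-\mathcal P_\alpha)u\|_{\X^s}\le Ce^{-\alpha t}\|u\|_{\X^s}.
\]
For $\alpha>\alpha_s$, the bound $\|U(t)u\|_{\X^s}\le Ce^{-\alpha t}\|u\|_{\X^s}$ fails on every closed subspace of finite codimension.
\end{mainthm}

\begin{maincor}{2.1}\label{C}
Assume \eqref{S}. Let $\alpha_*$ be the smaller of $\alpha_s$ and the infimum of $-\Im\omega$ over the non-constant modes. Then $\alpha_*>0$, and the estimate
\[
E_s[\psi](\tau)\le C_\alpha e^{-2\alpha\tau}E_s[\psi](0),\qquad\tau\ge0,
\]
holds for all $\alpha<\alpha_*$ and for no $\alpha>\alpha_*$. If $\mu=0$, then $\psi$ converges to the constant $\cc(u(0))$.
\end{maincor}

\begin{mainthm}{3}[detailed version]\label{T3}
Let $(a,M,l)$ be subextremal with $a\ne0$, and let $\mu\ge0$. Let $L_j$ be finitely many linear differential operators on $\mathbb R\times X^\circ$, whose coefficients are continuous and independent of $t^\star$. Put
\[
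\mathcal F[\psi](\tau)=\sum_j\int_{\{\tau\}\times X^\circ}|L_j\psi|^2 .
\]
Suppose there is $C$ such that every solution of \eqref{KG} with data in $C_c^\infty(X^\circ)$ satisfies
\begin{equation}\label{local}
\int_0^\infty\mathcal F[\psi](\tau)\,d\tau\le C\,\mathcal F[\psi](0).
\end{equation}
Then $L_j\psi=0$ for every $j$ and every smooth solution $\psi$.
\end{mainthm}

No condition is imposed at the horizons. Every continuous, stationary, nonnegative Hermitian form in finitely many derivatives of $\psi$ is such a sum of squares, as one sees by taking a matrix square root. For $a=0$, the energy $E_1$ is of this type and satisfies \eqref{local} under \eqref{S}. So for the wave equation, a non-trivial stationary local energy satisfying \eqref{RND} exists exactly when $a=0$.

\section{The high frequency estimate}\label{s:hf}

This section proves the following proposition, which does not assume \eqref{S}. The facts (A1)--(A5) used below are stated in Appendix~\ref{app}.

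\begin{proposition}\label{LY}
Let $0<\alpha<\alpha_s$. There are constants $C$ and $C_t$, the latter locally bounded in $t$, such that
\begin{equation}\label{eq:LY}
\|U(t)u\|_{\X^s}\le Ce^{-\alpha t}\|u\|_{\X^s}+C_t\|\Ext u\|_{s-1},\qquad t\ge0 .
\end{equation}
They are uniform on compact sets of parameters on which $\alpha<\inf\alpha_s$.
\end{proposition}

\subsection{Half waves}

Embed $X_2$ in $Y=\mathbb S^1\times\Sph$. Extend to $Y$ the lapse $N>0$, the shift $V_0$ and the induced metric of the slices, smoothly in the parameters. This gives a stationary Lorentzian metric on $\mathbb R\times Y$, with unit normal $n=N^{-1}(\partial_t-V_0)$. Let $\widetilde U(t)$ be the evolution of \eqref{KG} on $Y$. For $t\ge0$ and any extension $\tilde u$ of $u$, we have $U(t)u=(\widetilde U(t)\tilde u)|_X$.

Let $\jD$ be the square root of one plus the nonnegative Laplacian of $Y$. Define
\[
Wu=v=(v_+,v_-),\qquad v_\pm=\jD^{1/2}\psi\pm i\jD^{-1/2}n\psi .
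\]
Then $\|v\|_{H^\sigma}\simeq\|u\|_s$, where still $\sigma=s-\frac12$. The principal symbol of $W^{-1}$ has columns $\frac12|\zeta|^{-1/2}\mathbf e_\pm$, with $\mathbf e_\pm=(1,-ih_\pm)^T$.

\begin{lemma}\label{half}
There are self-adjoint $\Omega_\pm\in\Psi^1(Y)$, with principal symbols $h_\pm$, such that $v(t)=W\widetilde U(t)u$ satisfies, for each real $j$,
\[
\|v_\pm(t)-e^{-it\Omega_\pm}v_\pm(0)\|_{H^{j+1}}\le C_t\|v(0)\|_{H^j}.
\]
\end{lemma}

\begin{proof}
Equation \eqref{KG} is the system
\[
\partial_t\psi=V_0\psi+N\,n\psi,\qquad\partial_t(n\psi)=-V_0^*(n\psi)-\mathcal L\psi,\qquad \mathcal L=-\operatorname{div}N\nabla+N\mu^2 .
\]
Put $T_0=\jD^{1/2}V_0\jD^{-1/2}$, $T_1=\jD^{1/2}N\jD^{1/2}$ and $T_2=\jD^{-1/2}\mathcal L\jD^{-1/2}$. Then
\[
2\partial_tv_\pm=\big(T_0-T_0^*\mp i(T_1+T_2)\big)v_\pm+\big(T_0+T_0^*\pm i(T_1-T_2)\big)v_\mp .
\]
The operators $T_1,T_2$ are self-adjoint, both with principal symbol $N|\zeta|$. So $\partial_tv=(-i\Omega+R_0)v$, where $\Omega=\operatorname{diag}(\Omega_+,\Omega_-)$ is as stated and $R_0\in\Psi^0$ is off-diagonal. Since $h_+-h_-$ is elliptic, there is an off-diagonal $R_{-1}\in\Psi^{-1}$ with $i[\Omega,R_{-1}]+R_0\in\Psi^{-1}$. Then $(\partial_t+i\Omega)(1+R_{-1})v$ is an operator of order $-1$ applied to $v$. Duhamel's formula completes the proof.
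\end{proof}

Extend $q_\pm$ from $X_2$ to real homogeneous symbols on $Y$. Let $G_\pm\in\Psi^1(Y)$ be self-adjoint with these principal symbols.

\begin{lemma}\label{compare}
For smooth $u$ supported in $X_1$, and $v=Wu$,
\begin{equation}\label{eq:compare}
\|u\|_{\X^s}\simeq\|v\|_{H^\sigma}+\sum_\pm\|G_\pm v_\pm\|_{H^\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Operators in $\Psi_{\tan}$ fail to be pseudodifferential on $Y$ at $\eta=0$, so we treat that region separately. Let $Z\in\Psi^0(Y)$ be scalar, with kernel supported near the diagonal, microlocally equal to $1$ for $|\eta|\le\epsilon|\xi|$ and to $0$ for $|\eta|\ge2\epsilon|\xi|$. By (A4), the commutator $[\bG,Z]=-[\bG,1-Z]$ is bounded for $\|\cdot\|_s$. The corresponding commutators on the right of \eqref{eq:compare} are also controlled by $\|u\|_s$. It is therefore enough to compare the two sides on $Zu$ and on $(1-Z)u$, allowing errors $C_\epsilon\|u\|_s$.

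Let $Zu=(\phi_0,\phi_1)$. By (A1),
\[
\|\slashed\nabla Zu\|_s\le C\epsilon\|Zu\|_{s+1}+C_\epsilon\|u\|_s .
\]
The second row of $\bG$ bounds $\|\phi_1\|_{H^s}$ by $C(\|\bG Zu\|_s+\|\slashed\nabla Zu\|_s+\|Zu\|_s)$. The first row then bounds $\|\phi_0\|_{H^{s+1}}$ by the same quantity. For small $\epsilon$, the left side of \eqref{eq:compare} on $Zu$ is thus comparable to $\|Zu\|_{s+1}$, up to the allowed error. So is the right side, since $q_\pm$ are elliptic near $\eta=0$.

On $(1-Z)u$ the ordinary calculus applies, by (A4). Where $q_\pm=0$ we have $h_\pm=\omega_\pm$ and $\xi=\xi_\pm$, so $(\xi-\mathbf a)\mathbf e_\pm=0$ by \eqref{eigen}. Hence, for $\eta\neq0$,
\[
(\xi-\mathbf a)\mathbf e_\pm=q_\pm\tilde{\mathbf e}_\pm
\]
with smooth homogeneous vectors $\tilde{\mathbf e}_\pm$. Taking determinants gives
\[
(\xi-\xi_+)(\xi-\xi_-)\det(\mathbf e_+,\mathbf e_-)=q_+q_-\det(\tilde{\mathbf e}_+,\tilde{\mathbf e}_-).
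\]
The quotients $q_\pm/(\xi-\xi_\pm)$ are smooth and nonzero, so $\det(\tilde{\mathbf e}_+,\tilde{\mathbf e}_-)\ne0$. Thus, away from $\eta=0$ and to principal order, $\bG W^{-1}$ is an elliptic matrix, with the same orders as $W^{-1}$, times $\operatorname{diag}(G_+,G_-)$. This gives the comparison on $(1-Z)u$.
\end{proof}

\subsection{Two contraction estimates}

Let $\chi(r)\in[0,1]$ be smooth, supported in $X_1$ and equal to $1$ on a neighbourhood of $X$. Below, $C$ is independent of $T$.

\begin{lemma}\label{two}
Let $0<\alpha<\alpha_s$. For smooth $u$ supported in $X_1$ and $T\ge0$,
\begin{align}
\|\chi\widetilde U(T)u\|_{\X^s}&\le Ce^{-\alpha T}\|u\|_{\X^s}+C_T\|u\|_s,\label{top}\\
\|\chi\widetilde U(T)u\|_{s}&\le Ce^{-\alpha T}\|u\|_{\X^s}+C_T\|u\|_{s-1}.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Let $v=Wu$. We treat $v_+$; the map $\zeta\mapsto-\zeta$ gives the same argument for $v_-$. If $\Phi_T\zeta$ lies over $\supp\chi$, then $\Phi_t\zeta$ lies over $X_1$ for $0\le t\le T$. So Proposition~\ref{dyn}, applied on $X_1$, covers all the orbits that occur.

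\emph{Proof of \eqref{top}.} By Lemmas~\ref{half} and~\ref{compare},
\[
\|\chi\widetilde U(T)u\|_{\X^s}\le C\sum_\pm\|\chi G_\pm e^{-iT\Omega_\pm}v_\pm\|_{H^\sigma}+C_T\|u\|_s .
\]
By Egorov's theorem and \eqref{b}, the principal symbol of $e^{iT\Omega_+}\jD^\sigma\chi G_+e^{-iT\Omega_+}$ is
\begin{equation}\label{egorov}
(\chi\circ\Phi_T)\exp\Big(\int_0^Tb\circ\Phi_t\,dt\Big)\,|\zeta|^\sigma q .
\end{equation}
Modulo $\Psi^\sigma$, this operator is therefore an operator of order $0$ composed with $\jD^\sigma G_+$. The principal symbol of the former is bounded by $Ce^{-\alpha T}$, by \eqref{dyn1}. Now (A1) gives
\[
\|\chi G_+e^{-iT\Omega_+}v_+\|_{H^\sigma}\le Ce^{-\alpha T}\|G_+v_+\|_{H^\sigma}+C_T\|v_+\|_{H^\sigma},
\]
and \eqref{top} follows from Lemma~\ref{compare}.

\emph{Proof of \eqref{low}.} By Lemma~\ref{half},
\[
\|\chi\widetilde U(T)u\|_s\le C\sum_\pm\|\chi e^{-iT\Omega_\pm}v_\pm\|_{H^\sigma}+C_T\|u\|_{s-1}.
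\]
Put $\phi=\jD^\sigma v_+$. Then $\|\phi\|+\|G_+\phi\|\le C\|u\|_{\X^s}$, where unmarked norms are in $L^2(Y)$. By Egorov's theorem, $\|\chi e^{-iT\Omega_+}v_+\|^2_{H^\sigma}=\langle F_T\phi,\phi\rangle$, where $F_T\in\Psi^0$ has principal symbol
\[
\mathsf f_T=(\chi\circ\Phi_T)^2\,\big(|\Phi_T\zeta|/|\zeta|\big)^{2\sigma}.
\]
This symbol is supported over $X_1$. By \eqref{dyn2}, its restriction to $\Gamma^u$ is bounded by $C$ and vanishes unless $|\rr|\le\epsilon$, where $\epsilon=Ce^{-2\alpha T}$.

Let $\chi_2(r)\in[0,1]$ be supported in the interior of $X_2$ and equal to $1$ on $X_1$. Let $\mathsf K\in\Psi^0$ be self-adjoint, with principal symbol
\[
\mathsf k=\chi_2\,\vartheta\,\arctan(\rr/\epsilon).
\]
Then $|\mathsf k|\le2$. By \eqref{bracket}, on $\{q=0\}$ we have
\[
\{q,\mathsf k\}\ge\frac{\chi_2\,\epsilon}{\epsilon^2+\rr^2}-C_1 .
\]
Therefore $\mathsf f_T<C_2\epsilon(\{q,\mathsf k\}+C_1+1)$ on $\{q=0\}$, with $C_1,C_2$ independent of $T$. By compactness of the cosphere bundle, there is $C_T$ such that
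\[
\mathsf f_T<C_2\epsilon\big(\{q,\mathsf k\}+C_1+1\big)+C_T\,q^2/|\zeta|^2\quad\text{on }T^*Y\setminus0 .
\]
The operator $i[G_+,\mathsf K]$ has principal symbol $\{q,\mathsf k\}$. G\aa rding's inequality gives
\[
\langle F_T\phi,\phi\rangle\le C\epsilon\big(\|G_+\phi\|\,\|\mathsf K\phi\|+\|\phi\|^2\big)+C_T\|G_+\phi\|^2_{H^{-1}}+C_T\|\phi\|^2_{H^{-1}} .
\]
By (A1), $\|\mathsf K\phi\|\le4\|\phi\|+C_T\|\phi\|_{H^{-1}}$. Interpolation between $L^2$ and $H^{-2}$ gives
\[
C_T\|G_+\phi\|_{H^{-1}}^2\le\epsilon\|G_+\phi\|^2+C_T'\|\phi\|^2_{H^{-1}} .
\]
Hence $\langle F_T\phi,\phi\rangle\le C\epsilon\|u\|^2_{\X^s}+C_T\|u\|^2_{s-1}$, which proves \eqref{low}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{LY}]
By \eqref{top} and Lemma~\ref{extension}, $U(t)$ extends to $\X^s$ and is locally bounded in $t$. So it suffices to consider smooth data and times $t=kT$, for one fixed $T$.

On the closure of $X_1\cap\{\chi\ne1\}$ the form $dr$ is timelike. Future directed causal curves starting there leave $X_1$ within a bounded time and never return. For large $T$, the domain of dependence property therefore gives $\chi\widetilde U(T)(1-\chi)=0$. Put $u_0=\Ext u$ and $u_j=\chi\widetilde U(jT)u_0$ for $j\ge1$. Then $u_{j+1}=\chi\widetilde U(T)u_j$.

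Choose $\alpha<\alpha'<\alpha_s$, and apply Lemma~\ref{two} with $\alpha'$. Fix $T$ so large that also $Ce^{-\alpha'T}\le e^{-\alpha T}$. Iterating \eqref{top}, and then using \eqref{low} at the times $jT$, we obtain
\begin{align*}
\|u_k\|_{\X^s}&\le e^{-\alpha kT}\|u_0\|_{\X^s}+C_T\sum_{j=0}^{k-1}e^{-\alpha(k-1-j)T}\|u_j\|_s\\
&\le C'e^{-\alpha kT}\|u_0\|_{\X^s}+C'_k\|u_0\|_{s-1}.
\end{align*}
Here $C'$ is independent of $k$, because $\sum_je^{-(\alpha'-\alpha)jT}$ converges. Restricting to $X$ gives \eqref{eq:LY}.

The constants come from Proposition~\ref{dyn} and from the calculus over bounded time intervals. All the symbols involved depend smoothly on the parameters, so the constants are uniform as stated.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{The upper bound and the expansion}

Strong continuity follows from local boundedness and the density of smooth data. By Rellich's theorem, $\|\Ext u_n\|_{s-1}\to0$ for every weakly null sequence in $\X^s$. So \eqref{eq:LY} gives $\|U(t)\|_{\rm ess}\le Ce^{-\alpha t}$ for each $\alpha<\alpha_s$. Now (A5) yields a finite rank projection $\mathcal P_\alpha^s$ on $\X^s$, with a remainder that is $O(e^{-(\alpha+\epsilon)t})$ for some $\epsilon>0$.

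Since $\alpha_{s+1}\ge\alpha_s$, the same holds on $\X^{s+1}$. For $u\in\X^{s+1}$, the difference $U(t)(\mathcal P^s_\alpha-\mathcal P^{s+1}_\alpha)u$ is an exponential polynomial in $t$ whose exponents have real part at least $-\alpha$. It is also $O(e^{-(\alpha+\epsilon)t})$, so it vanishes. By density and finite rank, the two projections have the same range. Inductively, this range consists of smooth data. In particular the eigenvectors are modes. Conversely, every mode is an eigenvector.

It remains to prove that
\begin{equation}\label{lower}
\|U(T)\|_{\rm ess}\ge ce^{-\alpha_sT},\qquad T\ge0 .
\end{equation}
This determines the essential spectral radius. It also gives the last assertion of the theorem, since the norm on a closed subspace of finite codimension dominates the essential norm.

\subsection{Oscillatory data}\label{s:packets}

Let $\beta\in C_c^\infty(X^\circ)$, and let $S$ be real and smooth with $dS\ne0$ on $\supp\beta$. Take $\chi_0\in C_c^\infty(X^\circ)$ equal to $1$ near $\supp\beta$. Put
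\[
\phi_n=\beta e^{inS},\qquad u_n=\chi_0W^{-1}(\jD^{-\sigma}\phi_n,0).
\]
By pseudolocality, the cut-off changes the data by $O(n^{-\infty})$. Lemma~\ref{half} gives, for each $j$,
\begin{equation}\label{packet}
W\widetilde U(t)u_n=(e^{-it\Omega_+}\jD^{-\sigma}\phi_n,0)+O(n^{j-\sigma-1})\quad\text{in }H^j .
\end{equation}
By Lemma~\ref{compare}, $\|u_n\|_{\X^s}\simeq\|\phi_n\|+\|G_+\phi_n\|$ for large $n$, with constants independent of $\beta$ and $S$. The normalized sequence tends weakly to zero in $\X^s$. In the integrals below, symbols are evaluated at $(x,dS(x))$.

\subsection{The lower bound at a horizon}

Fix $T$, and consider a horizon with surface gravity $\kappa$. Flow backwards for time $T$ from a point over $X^\circ$ very close to its conormal bundle. By \eqref{redshift} and continuity, we obtain an orbit segment over $X^\circ$, starting at some $\zeta_0$ with $q(\zeta_0)\ne0$, on which
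\[
\exp\int_0^Tb\,dt\ge ce^{-(s+\frac12)\kappa T}.
\]
Choose $S$ so that the graph of $dS$ contains $\zeta_0$, and support $\beta$ very close to the base point of $\zeta_0$. Let $\chi_1(r)\in[0,1]$ be supported in $X^\circ$ and equal to $1$ near the end of the segment. By (A3), $\limsup n^{-1}\|u_n\|_{\X^s}\le C\|q\beta\|$. By Lemma~\ref{compare}, \eqref{packet} and \eqref{egorov} with $\chi_1$ in place of $\chi$,
\[
\liminf n^{-1}\|\chi_1U(T)u_n\|_{\X^s}\ge ce^{-(s+\frac12)\kappa T}\|q\beta\| .
\]
Finally, $\|\chi_1u\|_{\X^s}\le C\|u\|_{\X^s}+C_{\chi_1}\|u\|_s$ with $C$ independent of $\chi_1$, and $\|U(T)u_n\|_s$ is bounded in $n$. Hence $\|U(T)\|_{\rm ess}\ge ce^{-(s+\frac12)\kappa T}$.

\subsection{The lower bound at the trapped set}

Averaging against a measure that attains $\nu$, we find $\zeta_0\in\Gamma$ with $|\zeta_0|=1$ and $\int_0^Tw(\Phi_t\zeta_0)\,dt\le\nu T$. Near its base point $x_0$, solve $q(x,dS)=0$ with $dS(x_0)=\zeta_0$. This equation is non-characteristic for the level sets of $r$. By compactness of $\Gamma/\mathbb R_+$, the size of the neighbourhood and the bounds on $S$ can be taken independent of $T$.

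Let $V$ be the projection of $\mathsf H_q=\{q,\cdot\}$ from the graph of $dS$. It satisfies $Vr=1$. Take $\beta=\beta_1(r-r(x_0))\,\beta_2$. Here $\beta_1$ is a fixed bump function equal to $1$ near $0$, while $V\beta_2=0$ and $\beta_2$ is supported in a thin tube around the integral curve of $V$ through $x_0$. By (A3),
\begin{equation}\label{trap1}
\limsup\|u_n\|_{\X^s}\le C(\|\beta\|+\|V\beta\|)\le C\|\beta\|,
\end{equation}
uniformly in $T$ and $\beta_2$.

The central curve lifts to $\zeta_\lambda=\exp(\lambda\mathsf H_q)\zeta_0\in\Gamma^u$, and $\rr(\zeta_\lambda)=\lambda$ by \eqref{bracket}. The flow $\Phi_t$ is symplectic and preserves $\Gamma^u$. It therefore preserves the foliation of $\Gamma^u$ by the integral curves of $\mathsf H_q$. Thus
\[
\Phi_t\zeta_\lambda=\exp(\lambda(t)\mathsf H_q)\Phi_t\zeta_0,\qquad\lambda(t)=\rr(\Phi_t\zeta_\lambda),
\]
as long as $|\lambda(t)|$ is less than a small constant. For $\lambda\ne0$, \eqref{w} gives
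\[
\frac d{dt}\log|\lambda(t)|\le w(\Phi_t\zeta_0)+C|\lambda(t)|\le w(\Phi_t\zeta_0)+C'\frac d{dt}|\lambda(t)| .
\]
Hence $|\lambda(t)|\le C|\lambda|e^{\nu T}$ for such $t\le T$. By continuity, for $|\lambda|\le ce^{-\nu T}$ the point $\Phi_T\zeta_\lambda$ lies over a fixed compact subset of $X^\circ$.

Let $\chi_1\in C_c^\infty(X^\circ)$ be a fixed cut-off equal to $1$ near that set. If the tube is thin enough, then \eqref{packet}, Egorov's theorem and \eqref{dyn2} give
\[
\liminf\|U(T)u_n\|_s^2\ge c\int(\chi_1\circ\Phi_T)^2|\beta|^2\ge ce^{-\nu T}\|\beta\|^2 .
\]
With \eqref{trap1}, this shows that $\|U(T)\|_{\rm ess}\ge ce^{-\nu T/2}$. We have proved \eqref{lower}, and with it Theorem~\ref{T2}.\qed

\section{Proof of Theorem \ref{T1} and Corollary \ref{C}}

\subsection{Fixed parameters}\label{s:fixed}

Put $\X'=\X^s$ if $\mu>0$, and $\X'=\X^s\cap\ker\cc$ if $\mu=0$. In the second case $\X'$ is an invariant complement of the constants, by \eqref{charge}. By Lemma~\ref{equiv} and \eqref{poincare}, we have $E_s\simeq\|u\|^2_{\X^s}$ on $\X'$.

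Under \eqref{S}, every mode in $\X'$ has $\Im\omega<0$. By Theorem~\ref{T2}, $\alpha_*>0$, and $\mathcal P_\alpha$ vanishes on $\X'$ for $0<\alpha<\alpha_*$. Hence
\begin{equation}\label{decay}
\|U(t)u\|_{\X^s}\le Ce^{-\alpha t}\|u\|_{\X^s},\qquad u\in\X'.
\end{equation}
For $\alpha>\alpha_*$, this bound is violated either by a mode or by the last assertion of Theorem~\ref{T2}. When $\mu=0$, subtracting the constant $\cc(u)$ from $\psi$ does not change $E_s$. This proves Corollary~\ref{C}.

For $\delta>0$, part (1) of Theorem~\ref{T1} is Theorem~\ref{hintz}. For $\delta=0$, take a mode with $\Im\omega\ge0$ and extend its data smoothly to a region with $\delta>0$. By what we have just proved, the resulting solution converges to a constant. So does its restriction, which is the mode. The mode is therefore constant.

For part (2), insert a mode with $\Im\omega\ge0$ in \eqref{main}. The integrand is a multiple of $e^{2\tau\Im\omega}$ and is integrable on $[0,\infty)$. So it vanishes, and the mode is constant.

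\subsection{Uniformity in the parameters}

\begin{lemma}\label{uniform}
Let $\mathcal K'$ be a compact set of parameters on which \eqref{S} holds. Suppose that either $\mu=0$ on all of $\mathcal K'$, or $\mu>0$ on all of $\mathcal K'$. Then \eqref{decay} holds with $C$ and $\alpha>0$ uniform on $\mathcal K'$.
\end{lemma}

\begin{proof}
The space $\X^s$ varies with the parameters, so we argue by weak convergence. By Proposition~\ref{LY} there are $T$ and $C_1$ such that, throughout $\mathcal K'$,
\begin{equation}\label{halfLY}
\|U(T)u\|_{\X^s}\le\tfrac12\|u\|_{\X^s}+C_1\|\Ext u\|_{s-1}.
\end{equation}
Fix $\mathbf p\in\mathcal K'$, and let $\mathbf p_n\to\mathbf p$ in $\mathcal K'$. Objects belonging to $\mathbf p_n$ carry the index $n$.

Let $u_n\in\X_n'$ have norm at most $1$. Along a subsequence, $u_n\rightharpoonup u$ in $H^s\times H^{s-1}$. Then $\bG_nu_n\rightharpoonup\bG u$ and $\cc_n(u_n)\to\cc(u)$. So $u\in\X'$ and $\|u\|_{\X^s}\le1$. The operators $\Ext_n$ and $U_n(t)$ are defined by linear Cauchy problems whose coefficients converge in $C^\infty$. Their uniform bounds, and uniqueness for the limiting problems, give
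\[
\Ext_nu_n\rightharpoonup\Ext u,\qquad U_n(t)u_n\rightharpoonup U(t)u,\qquad \Ext_nU_n(t)u_n\rightharpoonup\Ext U(t)u
\]
in $H^s\times H^{s-1}$. The last convergence is strong in $\|\cdot\|_{s-1}$. Iterating \eqref{halfLY} and using \eqref{decay} at $\mathbf p$, we find
\[
\limsup_n\|U_n(kT)u_n\|_{\X^s_n}\le2^{-k}+C_{\mathbf p}\sum_{j=0}^{k-1}2^{-(k-1-j)}e^{-\alpha_{\mathbf p}jT}.
\]
The right side is less than $\frac14$ for some $k$ that depends only on $\mathbf p$. Hence $U(kT)$ has norm at most $\frac12$ on $\X'$ for all parameters in $\mathcal K'$ near $\mathbf p$. The semigroup property, local boundedness and compactness of $\mathcal K'$ finish the proof.
\end{proof}

This proves \eqref{main} on $\mathcal K\cap\{\mu\ge\mu_0\}$ for every $\mu_0>0$.

\subsection{Small masses}

Let $U_0$ be the evolution for $\mu=0$. By part (1), Lemma~\ref{uniform} applies to $U_0$ on the projection of $\mathcal K$ to $(a,M,l)$. We may take $\tau_1=0$ and $\mu\le1$. For a solution of \eqref{KG} write
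\[
\cc(\tau)=\cc(u(\tau)),\qquad u^\perp(\tau)=u(\tau)-(\cc(\tau),0),\qquad z(\tau)=\|u^\perp(\tau)\|_{\X^s}.
\]
At each fixed time, apply Lemma~\ref{equiv} to $\psi$ minus the constant $\cc(\tau)$. Using $\Box_g\psi=\mu^2\psi$ and \eqref{poincare}, we obtain, uniformly in $\mu$,
\begin{equation}\label{split}
E_s\simeq z^2+\mu^2|\cc|^2,\qquad E_s^0+\mu^4\|\psi\|_{L^2}^2\simeq z^2+\mu^4|\cc|^2 .
\end{equation}

Relative to the massless evolution, the data $u$ have the source $(0,\mu^2\rho^2\pi_0^{-1}\psi)$. Since $\|(0,F)\|_{\X^s}\le C\|F\|_{H^s}$, its norm is at most $C\mu^2(z+|\cc|)$. The projection $u\mapsto u^\perp$ commutes with $U_0$. Duhamel's formula, \eqref{decay} for $U_0$, and Young's inequality therefore give
\begin{equation}\label{z}
z(\tau)^2+\int_0^\tau z^2\le Cz(0)^2+C\mu^4\int_0^\tau\big(z^2+|\cc|^2\big).
\end{equation}
With $\gamma=c_0^{-1}\int_{X^\circ}\rho^2\,dr\,d\sigma>0$, equation \eqref{charge} gives
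\begin{equation}\label{ode}
\Big|\frac{d\cc}{d\tau}+\gamma\mu^2\cc\Big|\le C\mu^2z .
\end{equation}
Hence $\frac d{d\tau}|\cc|^2\le-\gamma\mu^2|\cc|^2+C\mu^2z^2$, and
\begin{equation}\label{c}
\mu^2|\cc(\tau)|^2+\gamma\mu^4\int_0^\tau|\cc|^2\le\mu^2|\cc(0)|^2+C\mu^4\int_0^\tau z^2 .
\end{equation}
Add a large multiple of \eqref{c} to \eqref{z}. For $\mu\le\mu_0$, with $\mu_0$ small, all the integrals on the right are absorbed. By \eqref{split}, the result is \eqref{main}.

For part (3), take the data $(1,0)$. Then $\cc(0)=1$, $z(0)=0$ and $E_s(0)\simeq\mu^2$. By \eqref{main}, $\sup z^2+\int_0^\infty z^2\le C\mu^2$. For $\tau\le\mu^{-2}$, \eqref{ode} and the Cauchy--Schwarz inequality give $|\cc(\tau)-e^{-\gamma\mu^2\tau}|\le C\mu^2$. So $\|\psi\|_{L^2(\Sigma_\tau)}\ge c$ on this interval, and $\mu^4\int_0^\infty\|\psi\|^2_{L^2}\,d\tau\ge c\mu^2$. This completes the proof of Theorem~\ref{T1}.\qed

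\section{Proof of Theorem \ref{T3}}

In this section $a\ne0$, and we work over $X^\circ$. We regard $\Gamma^u$ as a subset of the future cone. Let $\iota$ be the linear involution of each cotangent space which sends $y$ to $-y$ and fixes $\omega$ and $\eta$. It preserves the future cone. The set $\iota\Gamma^u$ consists of the rays that approach $\Gamma$ in the future.

\subsection{An algebraic lemma}

\begin{lemma}\label{algebra}
Let $F(x;\omega,\xi,\eta)$ be a homogeneous polynomial in the covector, with coefficients continuous on an open subset of $X^\circ$. If $F$ vanishes on $\Gamma^u$, then it vanishes on $\iota\Gamma^u$.
\end{lemma}

\begin{proof}
We use the trapped radius $z=r_0$ as a parameter, as is customary for shadows \cite{GPL}. Scale a covector in $\Gamma^u$ so that $P(z)=4z\Delta(z)$. The equations $R(z)=R'(z)=0$ then become
\begin{equation}\label{param}
\omega=\Delta'(z),\qquad a\Xi\,m=(z^2+a^2)\Delta'(z)-4z\Delta(z),\qquad K=16z^2\Delta(z).
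\end{equation}
Since $a\neq0$, all three of $\omega,m,K$ are polynomials in $z$. The coefficients of $r^4$, $r^3$ and $r$ in $R$ are $\omega^2+K/l^2$, $0$ and $2MK$. Comparing them, we find $R=(r-z)^2Q(r,z)$, where
\[
Q(r,z)=Q_0(z)(r+z)^2-16Mz\Delta(z),\qquad Q_0(z)=\Delta'(z)^2+\frac{16z^2\Delta(z)}{l^2}.
\]
For fixed $\theta\in(0,\pi)$, the definition of $K$ gives $\eta_\theta^2=\Theta(z)$ for a polynomial $\Theta$ independent of $r$. It is not identically zero, because every $\eta\ne0$ occurs in $\Gamma^u$.

The polynomials $Q_0$ and $z\Delta$ have no common root, since $Q_0(0)=4M^2$ and the roots of $\Delta$ are simple. Their quotient is not a square in $\mathbb C(z)$, since $z\Delta$ has a simple root at $r_+$. So $Q$ is irreducible in $\mathbb C[r,z]$, and in particular it depends on $z$. Its discriminant in $z$ is therefore a nonzero polynomial in $r$. Also, $Q(\cdot,z)$ does not vanish identically for any $z$. It follows that, for all but finitely many $r$, the polynomial $Q(r,\cdot)$ has a simple root $z_1\in\mathbb C$ with $\Theta(z_1)\ne0$.

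Fix such $(r,\theta)$ and a point of $\Gamma^u$ above it with $\eta_\theta\ne0$. Let $z_0$ be its trapped radius, so that $Q(r,z_0)>0$ and $\Theta(z_0)>0$. We use $(\omega,m,y,\eta_\theta)$ as linear coordinates on the fibre. By Proposition~\ref{unstable}(1), the covectors
\[
\zeta(z)=\Big(\omega(z),\ m(z),\ (r-z)\sqrt{Q(r,z)},\ \pm\sqrt{\Theta(z)}\Big)
\]
lie in $\Gamma^u$ for real $z$ near $z_0$. Thus the holomorphic function $F(\zeta(z))$ vanishes near $z_0$. Continue it along a loop that winds once around $z_1$ and around no other root of $Q\Theta$. This changes the sign of $\sqrt Q$ and nothing else. Hence $F(\iota\zeta(z_0))=0$. The points considered are dense in $\Gamma^u$, and the lemma follows by continuity.
\end{proof}

\subsection{Reduction to geodesics}

Suppose that the conclusion of Theorem~\ref{T3} fails. Using \eqref{KG}, eliminate all time derivatives of order at least two from the $L_j$. The resulting operators are not all zero. Let $k$ be their largest order, and let $e$ be the sum of the squared moduli of their symbols of degree $k$. This is a homogeneous polynomial with continuous coefficients.

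The function $e$ does not vanish identically on the future cone. Otherwise each symbol would vanish at $\omega=h_+$, hence by homogeneity at $\omega=h_-$, and hence identically, since it is affine in $\omega$. From now on we restrict $e$ to the future cone. Put $\hat e=e/|\zeta|$ over $X^\circ$, and $\hat e=0$ elsewhere.

Take the solutions $\psi_n$ of Section~\ref{s:packets}, with $\sigma=0$. For $\chi_1\in C_c^\infty(X^\circ)$ with values in $[0,1]$, \eqref{packet}, Egorov's theorem and (A3) give
\[
\lim_{n\to\infty}n^{1-2k}\sum_j\|\chi_1L_j\psi_n(t)\|^2=\frac14\int(\chi_1^2\hat e)\big(\Phi_t(x,dS)\big)\,|\beta|^2 .
\]
This holds first for smooth coefficients, and then for continuous ones by uniform approximation on $\supp\chi_1$. At $t=0$ the cut-off can be omitted, since the data have fixed compact support. Apply \eqref{local} and Fatou's lemma. Then let $|\beta|^2$ tend to a point mass and let $\chi_1$ increase to $1$. We obtain
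\[
\int_0^\infty\hat e(\Phi_t\zeta)\,dt\le C\hat e(\zeta)
\]
for every $\zeta$ over $X^\circ$. Orbits that leave $X^\circ$ do not return. So $I(T)=\int_T^\infty\hat e(\Phi_t\zeta)\,dt$ satisfies $I\le-CI'$, and
\begin{equation}\label{geod}
\int_T^\infty\hat e(\Phi_t\zeta)\,dt\le C\exp(-T/C)\,\hat e(\zeta).
\end{equation}

\subsection{Completing the proof}

For $\eta\ne0$, the function $e$ is real analytic in $\xi\in\mathbb R$. So there is a least $d\ge0$ such that $\partial_\xi^de$ does not vanish identically on $\Gamma^u$. All fibre derivatives of $e$ of order less than $d$ then vanish on $\Gamma^u$. Since $\Gamma^u\setminus\Gamma$ is dense in $\Gamma^u$, Taylor's formula gives a point $\zeta_*\in\Gamma^u\setminus\Gamma$ with
\begin{equation}\label{below}
e\ge c|q|^d\quad\text{near }\zeta_* .
\end{equation}

The infinitesimal Lorentz transformations of a cotangent space preserve homogeneous polynomials, and they span the tangent spaces of the null cone. Apply fewer than $d$ of them to the polynomial $e$, in a local frame, and use Lemma~\ref{algebra}. It follows that $e$ vanishes to order $d$ on $\iota\Gamma^u$ in each cone. Hence
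\begin{equation}\label{above}
e(\iota\zeta)\le C|q(\zeta)|^d\quad\text{on compact subsets of }T^*X^\circ\setminus0 .
\end{equation}

Let $r_*$ and $\eta$ be the radius and the angular part of $\zeta_*$. Since $y\ne0$ at $\zeta_*$, there are null covectors $\zeta_\epsilon=\zeta_*+O(\epsilon)$ with the same base point, the same $\eta$, and $\omega=\omega_+(\eta)-\epsilon$. The smooth function $h_+-\omega_+$ vanishes on $\Gamma^u$, so $|q(\zeta_\epsilon)|\ge c\epsilon$. By \eqref{b} and \eqref{below}, integrating over a short fixed time interval,
\begin{equation}\label{after}
\int_0^\infty\hat e(\Phi_t\zeta_\epsilon)\,dt\ge c\,\epsilon^d .
\end{equation}

At $\zeta_\epsilon$ we have $-C\epsilon\le J<0$. For small $\epsilon>0$, the polynomial $R$ therefore takes a negative value, and by Lemma~\ref{roots} it has two simple roots near $r_0(\eta)$. Follow the geodesic through $\zeta_\epsilon$ backwards. It reaches the nearer root, turns, and returns to the radius $r_*$ at a point $\zeta_\epsilon'=\Phi_{-T_\epsilon}\zeta_\epsilon$. The backward orbit of $\zeta_*$ never turns, so $T_\epsilon\to\infty$ as $\epsilon\to0$.

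The covector $\iota\zeta'_\epsilon$ has the same $r,\xi,\omega,m,K$ as $\zeta_\epsilon$, and hence the same $J$. Its angular part $\eta'$ therefore satisfies $\omega_+(\eta')=\omega+O(\epsilon)$. The norm $|\eta'|$ is bounded, and it is bounded below because $\sqrt K\le|\eta'|+|a\omega|\le C|\eta'|+C\epsilon$. By Proposition~\ref{unstable}(2), $\xi_+(r_*,\eta')=\xi_+(r_*,\eta)+O(\epsilon)$. Thus $q(\iota\zeta'_\epsilon)=O(\epsilon)$, and \eqref{above} gives $\hat e(\zeta'_\epsilon)\le C\epsilon^d$.

Finally, apply \eqref{geod} to $\zeta'_\epsilon$ with $T=T_\epsilon$, and use \eqref{after}. We obtain
\[
c\,\epsilon^d\le C\exp(-T_\epsilon/C)\,\epsilon^d ,
\]
which is false for small $\epsilon$. This proves Theorem~\ref{T3}.\qed

\appendix

\section{Classical results used in the proofs}\label{app}

Here $Y$ is a closed manifold and all operators are classical. For (A1)--(A3) see \cite{Ta} and \cite[Chapters 18 and 23]{Ho}. The constants in (A1)--(A4) are locally uniform for smooth families.

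\begin{itemize}
\item[(A1)] Let $F\in\Psi^0(Y)$. If its principal symbol is bounded in modulus by $c>0$, then $\|F\phi\|\le2c\|\phi\|+C\|\phi\|_{H^{-1}}$. If its principal symbol is strictly positive, then $\Re\langle F\phi,\phi\rangle\ge-C\|\phi\|^2_{H^{-1}}$ (G\aa rding's inequality).

\item[(A2)] The Cauchy problem for a symmetrizable first order pseudodifferential system on a closed manifold is well posed in every Sobolev space, in both time directions. If $\Omega\in\Psi^1(Y)$ is scalar and self-adjoint, and $F\in\Psi^j(Y)$, then $e^{it\Omega}Fe^{-it\Omega}\in\Psi^j(Y)$. Its principal symbol is that of $F$ composed with the time $t$ Hamilton flow of the principal symbol of $\Omega$ (Egorov's theorem).

\item[(A3)] Let $F\in\Psi^j(Y)$ have principal symbol $\mathsf f$, and let $S$ be real with $dS\ne0$ on $\supp\beta$. Then, in $L^2$ as $n\to\infty$,
\[
e^{-inS}F(\beta e^{inS})=n^j\mathsf f(x,dS)\beta+n^{j-1}\big(-i\,\partial_\zeta\mathsf f(x,dS)\cdot\partial_x\beta+f_S\beta\big)+O(n^{j-2}),
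\]
where the smooth function $f_S$ depends only on $F$ and $S$.

\item[(A4)] Let $Y=\mathbb S^1\times\Sph$, let $F\in\Psi^j_{\tan}$, and let $Z\in\Psi^0(Y)$ have a full symbol vanishing in a conic neighbourhood of $\{\eta=0\}$. Then $FZ$ and $ZF$ belong to $\Psi^j(Y)$, and their symbols are given by the usual composition formula \cite[Theorem 18.1.35]{Ho}.

\item[(A5)] On a Hilbert space, the essential norm $\|F\|_{\rm ess}$ is the distance from $F$ to the compact operators. It equals the supremum of $\limsup\|Fu_n\|$ over weakly null sequences of unit vectors. Suppose that a strongly continuous semigroup satisfies $\|U(t)\|_{\rm ess}<e^{-\alpha t}$ for some $t>0$. Then the spectrum of its generator in $\{\Re\ge-\alpha\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Their spectral projection $\mathcal P$ satisfies $\|U(t)(1-\mathcal P)\|\le Ce^{-(\alpha+\epsilon)t}$ for some $\epsilon>0$ \cite[Section V.3]{EN}.
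\end{itemize}

\end{document}
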